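\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcC}{\mathcal C}
\newcommand{\stg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{On singularities of timelike maximal cylinders in general three dimensional spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a timelike maximal cylinder in an arbitrary three dimensional spacetime cannot stay smooth if its energy stays below a universal fraction of the length scale of the background. We deduce exactly which power-law expanding universes force every closed string to become singular. We also prove a singularity theorem for symmetric hypersurfaces in Minkowski spacetimes of higher dimension.
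\end{abstract}

\section{Introduction}

This paper concerns closed relativistic strings, that is, immersed timelike cylinders of zero mean curvature, in a three dimensional spacetime $(\mcM,\stg)$. No field equation or energy condition is imposed on $\stg$.

In flat spacetime the orthogonal gauge turns the problem into a linear wave equation; see Bellettini, Hoppe, Novaga and Orlandi \cite{BHNO}. Using this gauge, Nguyen and Tian \cite[Theorem 1.1]{NT} proved that every closed string in $\RR^{1+2}$ becomes singular in finite time. (Antecedents in the physics literature are recorded in \cite{Hoppe}.) Jerrard, Novaga and Orlandi \cite{JNO} estimated the singular set, and showed that closed strings in $\RR^{1+n}$ are generically smooth for $n\ge4$. Paxton \cite{Paxton} proved that properly immersed timelike maximal planes in $\RR^{1+2}$ are embedded.

These results all use the explicit solution formula. A second theorem of Nguyen and Tian \cite[Theorem 1.2]{NT} allows vacuum backgrounds, which in three dimensions are still locally flat, and requires an embedded string satisfying a pointwise convexity condition. Our main goal is to treat curved backgrounds and strings of arbitrary shape.

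Let $t$ be a smooth function on $\mcM$ with timelike gradient, and $T$ the future unit normal to its level sets. A \emph{maximal cylinder} is a smooth immersion $X:\mcS=[t_0,t_1)\times\Sphere^1\to\mcM$, with $t\circ X$ equal to the first coordinate, whose induced metric is Lorentzian and whose mean curvature vanishes. It is \emph{future global} if $X$ is proper, which is automatic when $t_1=\infty$. Let $V$ be the future unit vector tangent to $\mcS$ and normal to the slice $\mcC_t$. The energy of the slice is
\[
E(t)=\int_{\mcC_t}-\stg(T,V)\,dl .
\]
The \emph{background scale} $r(t)\in(0,\infty]$ is the supremum of those $r$ for which $\mcM$ has a chart, defined on the Euclidean ball $B_r\subset\RR^3$ and centred at some point of $\mcC_t$, in which
\[
\sum_{k=0}^3 r^k|\partial^k(\stg-\eta)|\le\frac1{100}\quad\text{and}\quad |T|\le2 .
\]
Here $\eta$ is the Minkowski metric. We prove:

\begin{theorem}\label{Main1}
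There is a universal constant $\kappa_0>0$ such that every future global maximal cylinder in every three dimensional spacetime satisfies
\[
\limsup_{t\to t_1}\frac{E(t)}{r(t)}\ge\kappa_0 .
\]
\end{theorem}

In $\RR^{1+2}$ one has $r=\infty$, and we recover \cite[Theorem 1.1]{NT}. In general some threshold is unavoidable, as the static equator in $\RR\times\Sphere^2$ shows. Nevertheless, in many curved spacetimes the theorem applies to strings of every size.

\begin{corollary}\label{Cor}
Let $\mcM=(0,\infty)\times\RR^2$.
\begin{enumerate}[(i)]
\item There is $a_0>0$ such that, if $\sum_{k=0}^3t^k|\partial^k(\stg-\eta)|\le a_0$, then no maximal cylinder has $t_1=\infty$.
\item If $\stg=-dt^2+t^{2p}|dx|^2$ with $p\ge0$, then a maximal cylinder with $t_1=\infty$ exists if and only if $p>1$.
\end{enumerate}
\end{corollary}

Theorem \ref{Main1} does not follow from the flat case by compactness. The proof in \cite{NT} shows that the two families of null directions on a closed string sweep out arcs of the circle which must meet. These arcs can, however, be complementary half circles. This happens for the non-smooth folded strings lying in a timelike plane \cite{BBHP}, and thin figure-eight strings come arbitrarily close to that situation. For them the overlap of the arcs can be far smaller than the error caused by curvature. We handle these strings by an improvement of flatness in the spirit of De Giorgi. It shows that a smooth string would have to collapse onto a single sheet at a fixed exponential rate, whereas its curvature can only grow at a much smaller rate.

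Finally, we turn to higher dimensions. Wong \cite{Wong} asked whether a spatially compact timelike maximal hypersurface in Minkowski spacetime can be globally smooth. He proved, in any codimension, that rotationally symmetric solutions which avoid the axes become singular in at least one time direction. For hypersurfaces we remove both restrictions.

\begin{theorem}\label{Main2}
Let $p\ge0$, $q\ge1$ and $n=p+q+1$. Let $SO(p+1)\times SO(q+1)$ act in the standard way on $\RR^{n+1}$, and smoothly on a closed connected $n$-manifold $N$. Then no smooth family $\gamma(t,\cdot):N\to\RR^{n+1}$, $0\le t<\infty$, of equivariant immersions sweeps out a timelike maximal hypersurface.
\end{theorem}

Thus every immersed sphere or torus of revolution in $\RR^3$, with any axisymmetric initial velocity, becomes singular both to the future and to the past. The proof is independent of the rest of the paper and is given in the appendix. We do not settle Wong's question in the absence of symmetry.

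\section{Maximal cylinders of small energy}

In this section we reduce Theorem \ref{Main1} to a statement about nearly folded strings.

\subsection{The equations}

Let $u,v$ be local coordinates on $\mcS$ such that $X_u$ and $X_v$ are future null. With $\nabla$ the ambient connection, the mean curvature vanishes if and only if
\begin{equation}\label{eq:wave}
\nabla_vX_u=\nabla_uX_v=0 .
\end{equation}
A \emph{$u$-line} is a curve on which $v$ is constant, and a \emph{$v$-line} is one on which $u$ is constant. Along a spacelike curve oriented by increasing $u$, with unit tangent $U$ and future unit conormal $V$, we have
\begin{equation}\label{eq:UV}
U\,dl=X_u\,du+X_v\,dv,\qquad V\,dl=X_u\,du-X_v\,dv .
\end{equation}

A future null vector has \emph{angle} $\vartheta$ in an orthonormal frame $e_0,e_1,e_2$ if it is a multiple of $e_0+\cos\vartheta\,e_1+\sin\vartheta\,e_2$. In a chart where the metric is close to $\eta$, we write $\alpha,\beta$ for the angles of $X_u,X_v$ in the orthonormalized coordinate frame.

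Let $\Omega=[0,\infty)\times[-5,5]\times[-1,1]$ have coordinates $(z^0,z^1,z^2)$ and a smooth metric $g$. We say that a maximal cylinder in $(\Omega,g)$, sliced by $z^0\in[0,\infty)$, is \emph{$\eps$-folded} if the following hold.
\begin{enumerate}[(F1)]
\item For each integer $n\ge0$ there is $\lambda_n>0$ such that, on $n\le z^0\le n+1$, the metric $g_n=\lambda_n^{-2}g$ satisfies $|g_n-\eta|+|\partial g_n|+|\Rm(g_n)|\le\eps^2$, and the slices have $g_n$-energy between $1$ and $3$.
\item On the cylinder, $|z^1|\le2$ and $|z^2|\le\eps^2$.
\item The angles are continuous real functions with
\[
-\eps^2\le\alpha\le\pi+\eps^2,\qquad-\pi-\eps^2\le\beta\le\eps^2,\qquad0<\alpha-\beta<2\pi .
\]
\end{enumerate}

\begin{proposition}\label{Prop:Red}
For every small $\eps>0$ there is $\kappa>0$ with the following property. If some future global maximal cylinder has $\limsup E/r<\kappa$, then an $\eps$-folded cylinder exists.
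\end{proposition}

In the rest of this section $L$ is a large fixed number, $R=10L$, and $o(1)$ denotes a quantity that tends to zero with $\kappa$, uniformly in the spacetime, the cylinder and the slice.

\subsection{The rest frame}

The string may move arbitrarily fast relative to $T$, so we first boost it to rest.

\begin{lemma}\label{Lem:Rest}
Suppose that $X$ is future global and $E(t)<\kappa r(t)$. There are $m>0$ and a chart $\Psi:B_R\to\mcM$, centred on $\mcC_t$, such that $g=m^{-2}\Psi^*\stg$ satisfies $|g-\eta|+|\partial g|+|\Rm(g)|=o(1)$. In this chart $\mcC_t\subset B_2$, and the part of $\mcS$ from $\mcC_t$ up to $z^0=R/2$ is a compact annulus. On this annulus
\[
|z^1|\le1+o(1),\qquad z^2=o(1),\qquad0<\alpha-\beta<2\pi .
\]
On every closed spacelike curve going once around the annulus, $\oint V\,dl=(2,0,0)+o(1)$, and the ranges of $\alpha$ and $\beta$ are $[0,\pi]$ and $[-\pi,0]$, up to errors $o(1)$ in the endpoints.
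\end{lemma}

\begin{proof}
Take a chart as in the definition of $r(t)$, with radius $r>E/\kappa$ and centre $p$. The curve $\mcC_t$ has coordinate length at most $CE$. By the geodesic equation, $\exp_p$ is a diffeomorphism from a ball of radius $cr$ onto a set containing $\mcC_t$. Choose an orthonormal frame at $p$ close to the coordinate frame and extend it by radial parallel transport. In this frame $|\Rm|\le Cr^{-2}$ and $|\nabla\Rm|\le Cr^{-3}$.

Integrating the frame components of $V\,dl$ over $\mcC_t$ gives a future timelike vector $P$ with $P^0\le CE$. Apply a constant boost to obtain a frame $e_\mu$ in which $P=(2m,0,0)$. The boost has norm at most $CE/m$. Put $\Psi(z)=\exp_p(mz^\mu e_\mu)$, which is a chart on $B_R$ for small $\kappa$. In the frame $me_\mu$, the Ricci tensor is $O(\kappa^2)$ and its covariant derivative is $O(\kappa^3)$. In dimension three these determine $\Rm(g)$ and $\nabla\Rm(g)$. The Jacobi equation along rays then gives the estimates for $g$, and shows that $me_\mu=\partial_\mu+o(1)$.

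We now use the metric $g$. Define $u,v$ on the lift of $\mcC_t$ by requiring that they vanish at $p$, and that $X_u=(1,a(u))$ and $X_v=(1,b(v))$ in the frame $me_\mu$, where $|a|=|b|=1$. By \eqref{eq:UV}, $\oint(|du|+|dv|)=2$, so $\mcC_t\subset B_2$. Since the curve is closed and $P$ is at rest, \eqref{eq:UV} also shows that $a$ and $b$ have periods $1+o(1)$ and means $o(1)$. Rescale $u$ and $v$ to make both periods equal to $1$, and extend them along null lines. Then $u+v$ is single valued on the future of $\mcC_t$ in $\mcS$. By \eqref{eq:wave} and a continuity argument,
\begin{equation}\label{eq:dAl}
X_u=(1,a(u))+o(1),\qquad X_v=(1,b(v))+o(1)
\end{equation}
on the set $u+v\le R/2+1$, and this set is mapped into a compact part of $B_R$. By properness the set is compact. So every null line from $\mcC_t$ reaches its upper boundary, and all values of $(u,v)$ in between are attained.

The next step is the arc argument of \cite{NT}. As $X_u$ and $X_v$ are never parallel, we can lift the angles to the universal cover so that $0<\alpha-\beta<2\pi$. By \eqref{eq:dAl}, each of the two ranges is the same, up to $o(1)$, on all the curves in the statement, and the two ranges have total length at most $2\pi+o(1)$. Since $a$ and $b$ have mean $o(1)$, each range has length at least $\pi-o(1)$. After a rotation the ranges are therefore as claimed. In particular the angles are single valued on the annulus.

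Finally, $\sin\alpha\ge-o(1)$ has mean $o(1)$ along $u$-lines, so it is $o(1)$ in $L^1$. The same holds for $\sin\beta$ along $v$-lines. Hence $z^2=o(1)$. The remaining claims follow from \eqref{eq:UV} and \eqref{eq:dAl}, because the primitives of $a$ and $b$ vanishing at $0$ are bounded by $\frac12+o(1)$.
\end{proof}

\subsection{Adapted coordinates}

\begin{proof}[Proof of Proposition \ref{Prop:Red}]
Start from a slice after which $E<\kappa r$, and let $\Psi_0$ be its chart. Given $\Psi_j$, take the slice through a point of its annulus with $z^0=2L$, and let $\Psi_{j+1}$ be the chart of that slice. In the chart $\Psi_j$ this slice has length less than $3$. Let $F=\Psi_j^{-1}\Psi_{j+1}$.

Parallel transport $V\,dl$ along the new slice to the centre of $\Psi_{j+1}$, and integrate. The resulting vector is $(2,0,0)+o(1)$ in both charts. Since $DF(0)$ takes $\eta$ to a multiple of $\eta+o(1)$, it follows that $DF(0)$ is $o(1)$-close to $O(2)$. It also preserves the range of $\alpha$ up to $o(1)$. After reflecting $z^1$ in the new chart if necessary, $DF(0)=I+o(1)$.

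The Christoffel symbols of both charts are $o(1)$. Integrating their transformation law along rays shows that $F$ is defined on $B_{2L}$ and is $o(1)$-close in $C^2$ to a translation. Shift the time coordinate of the new chart so that
\[
F=\mathrm{id}+(0,c,0)+o(1),\qquad|c|\le2 .
\]
Pass from $\Psi_j$ to $\Psi_{j+1}$ by means of $\Psi_j\circ(\mathrm{id}+\zeta(z^0)(F-\mathrm{id}))$. Here $\zeta$ rises from $0$ to $1$ on an interval of length $L$ beginning $3$ units after the new centre, and $|\zeta'|+|\zeta''|\le C/L$. These intervals are disjoint for different $j$.

After discarding an initial piece we get a local diffeomorphism $\Omega\to\mcM$, to which the annuli lift as one cylinder. Conditions (F1)--(F3) hold with $C/L+o(1)$ in place of $\eps^2$. It remains to choose $L$ large and then $\kappa$ small.
\end{proof}

\section{Non-existence of folded cylinders}

In view of Proposition \ref{Prop:Red}, Theorem \ref{Main1} follows from the next statement.

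\begin{proposition}\label{Prop:NoFold}
If $\eps$ is sufficiently small, there is no $\eps$-folded cylinder.
\end{proposition}

Suppose that $\mcS$ is $\eps$-folded, and write $(t,x,z)=(z^0,z^1,z^2)$. In this section the constants $c,C$ and those in $O(\cdot)$ are universal, and $o(\cdot)$ refers to $\eps\to0$, uniformly in everything else.

All estimates take place in a \emph{window} $|t-n|\le C$. There we use the metric $g_n$; thus quantities with the dimension of length are defined globally using $g$, and are divided by $\lambda_n$ in the window. We use null coordinates on the universal cover with $t_u=t_v=1$ on $\{t=n\}$. The deck transformation is $(u,v)\mapsto(u+\Xi,v-\Xi)$ with $c\le\Xi\le C$, and \eqref{eq:wave} gives
\begin{equation}\label{eq:slow}
|t_u-1|+|t_v-1|+|\alpha_v|+|\beta_u|\le C\eps^2 .
\end{equation}

\subsection{Reference surfaces}

For $0<\ell\le\eps^{1/4}$ put
\[
s=\eps\ell,\qquad\delta=\eps\ell^2,\qquad\text{so that}\quad s^2=\eps\delta=o(\delta).
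\]
A \emph{reference surface} at scale $\ell$ is a smooth graph $\Sigma=\{z=f(t,x)\}$ over a half strip $\{t\ge t_*-1,\ |x|\le3+4\ell\}$ with
\begin{equation}\label{eq:ref}
|f|+|Df|\le\eps(1-\sqrt\ell),\qquad|D^2f|\le\eps .
\end{equation}
It need not be maximal. Let $y$ be the signed distance from $\Sigma$ along normal geodesics, increasing with $z$. We say that $\mcS$ is \emph{$\ell$-flat after $t_*$} if there is such a surface for which the following hold on each slab $n\le t\le n+1$ with $n\ge t_*$:
\begin{enumerate}[(a)]
\item $|y|\le\delta$ on $\mcS$;
\item $y_u\ge-s$ and $y_v\le s$ on $\mcS$;
\item $\iint(y_u^2+y_v^2)\,du\,dv\le\delta$, the integral being over the part of $\mcS$ in the slab;
\end{enumerate}
and for which, in addition,
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item along any null segment of $\Sigma\cap\{t\ge t_*\}$, the other null direction of $\Sigma$ differs in angle by at most $s$ from its ambient parallel translate.
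\end{enumerate}

The main step is the following.

\begin{proposition}\label{Prop:Imp}
Let $\eps$ be small. If $\mcS$ is $\ell$-flat after $t_*$, then it is $\ell/2$-flat after $t_*+C$.
\end{proposition}

We assume $\ell$-flatness until this is proved, and work in $t\ge t_*+C$. The reflection $x\mapsto-x$ sends $(\alpha,\beta)$ to $(\pi-\alpha,-\pi-\beta)$ and preserves all hypotheses. So each statement below has a mirror image, with $+$ and $-$ exchanged, which we use freely.

Let $x^\pm$ be the null coordinates on $\Sigma$ which equal $t/2$ on the axis $\{x=0\}$, labelled so that $dx^\pm=\frac12(dt\pm dx)+O(\eps)$. Extend them to be constant on normal geodesics. By the Jacobi equation, in the coordinates $(x^+,x^-,y)$,
\begin{equation}\label{eq:Fermi}
g=dy^2-A\,dx^+dx^-+O(\eps|y|),\qquad\nabla^2y=h+O(\eps|y|).
\end{equation}
Here $A=4+O(\eps)$, and $h=O(\eps)$ is the second fundamental form of $\Sigma$, with components $h_{++},h_{+-},h_{--}$ depending on $x^\pm$ only. Since $X_u$ is null,
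\[
A\,x^+_ux^-_u=y_u^2+O(s^2),\qquad x_u^\pm=\tfrac12(1\pm\cos\alpha)+O(\eps),\qquad y_u=\sin\alpha+O(\eps),
\]
and similarly for $X_v$. In particular $x^+_u,x^+_v\ge-Cs^2$. So for a suitable constant $C_1$ the function
\[
\tau=\tau^+=x^++C_1s^2(x^--x^+)
\]
has $\tau_u,\tau_v>0$. It differs from $x^+$ by $O(s^2)$ in $C^1$, and $\tau=t/2+O(1)$. Its level sets are therefore closed spacelike curves going once around $\mcS$, each contained in a window. Moreover,
\begin{equation}\label{eq:quad}
|x_u^+|+\tau_u\le C(y_u^2+s^2)\quad\text{if }\cos\alpha\le\tfrac12,
\end{equation}
and likewise with $(v,\beta)$ in place of $(u,\alpha)$. By (a) and (b), on null segments in a window,
\begin{equation}\label{eq:L1}
\int|y_u|\,du\le Cs,\qquad\int|y_v|\,dv\le Cs .
\end{equation}

We also need a frame that is almost parallel in the direction $\partial_-$. In a window, take the orthonormalized coordinate frame at a point of the axis. Parallel transport it along the axis, then along the $\partial_-$ lines of $\Sigma$, then along normal geodesics. The resulting frame $e$ is $O(\eps^2)$-close to the coordinate frame. Commuting derivatives and using the curvature bound gives
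\begin{equation}\label{eq:frame}
\nabla_ye=0,\qquad|\nabla_-e|\le C\eps^2|y|,\qquad|\nabla_+e|\le C\eps^2 .
\end{equation}
Let $\hat\alpha,\hat\beta$ be the angles of $X_u,X_v$ in this frame. By (F3), \eqref{eq:wave} and \eqref{eq:frame},
\begin{equation}\label{eq:transport}
\hat\alpha>\hat\beta,\qquad|\hat\alpha_v|\le C\eps^2(\tau_v+\delta),\qquad|\hat\beta_u|\le C\eps^2(\tau_u+\delta).
\end{equation}
On $\Sigma$ write $\partial_+=\rho\,(e_0+\cos\nu\,e_1+\sin\nu\,e_2)$, and put $\nu_0(x^+)=\nu(x^+,x^+)$. Then $\rho=1+O(\eps)$, and by \eqref{eq:ref} and (d),
\begin{equation}\label{eq:nu}
|\nu|+|\nu_0'|\le C\eps,\qquad|\nu-\nu_0|\le Cs .
\end{equation}

At a point of $\mcS$, let $P(\vartheta)$ be the value of $dy/d\tau$ on a null vector with $e$-angle $\vartheta$. On $|\vartheta|\le3\pi/4$ this function is $O(\eps)$-close in $C^1$ to $2\tan(\vartheta/2)$. Also $P(\nu)=0$, because $e$ and $\partial_y$ are parallel along normal geodesics. Thus, on this interval,
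\begin{equation}\label{eq:P}
c\le P'\le C,\qquad P(\vartheta)=\vartheta-\nu+O(\eps s)\quad\text{if }|\vartheta-\nu|\le Cs .
\end{equation}

Finally, let $W(x^+,x^-)$ solve $W_{+-}=h_{+-}$ with zero Cauchy data on the axis. On $\Sigma$ we have $\nabla_-\partial_+=-h_{+-}\partial_y$. This gives $h_{+-}=-\rho\,\partial_-\nu$ and $\partial_-\rho=O(\eps)$. Integrating by parts in $x^-$ and using \eqref{eq:nu}, we get
\begin{equation}\label{eq:W}
W_+=\nu_0-\nu+O(\eps s)=O(s).
\end{equation}

\subsection{Two almost closed forms}

Fix a smooth $2\pi$-periodic function $0\le\chi\le1$ with $\chi(\vartheta)+\chi(\pi-\vartheta)=1$, such that $\chi(\vartheta)=1$ exactly when $\cos\vartheta\ge\frac12$. Define one-forms on $\mcS$ by
\[
\omega^+=\chi(\alpha)\,y_u\,du+\chi(\beta)\,y_v\,dv,\qquad\omega^-=dy-\omega^+,\qquad\mu^\pm=\omega^\pm-W_\pm\,dx^\pm .
\]
They do not depend on the choice of null coordinates, and $\mu^++\mu^-=d(y-W)$.

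\begin{lemma}\label{Lem:Closed}
In each window, $\iint|d\mu^\pm|\le Cs^2$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to $O(\eps)(y_u^2+y_v^2+\delta)$. By \eqref{eq:wave} and \eqref{eq:Fermi}, $y_{uv}\equiv h(X_u,X_v)$. By \eqref{eq:quad} and its mirror image, $(1-\chi(\alpha))x_u^+$ and $\chi(\alpha)x_u^-$ are $O(y_u^2+s^2)$, and similarly for $v$. Hence
\[
\chi(\alpha)y_{uv}\equiv x_u^+(h_{++}x_v^++h_{+-}x_v^-),\qquad
\chi(\beta)y_{uv}\equiv x_v^+(h_{++}x_u^++h_{+-}x_u^-).
\]
Where $\chi'(\alpha)\ne0$ we have $y_u\ge\frac12$, so $\chi'(\alpha)\alpha_vy_u\equiv0$ by \eqref{eq:slow}. Likewise $\chi'(\beta)\beta_uy_v\equiv0$. Therefore
\[
d\omega^+(\partial_u,\partial_v)\equiv h_{+-}(x_u^-x_v^+-x_u^+x_v^-)=d(W_+\,dx^+)(\partial_u,\partial_v).
\]
The lemma follows from (c), since $\eps\delta=s^2$.
\end{proof}

The next lemma combines the fact that $\mcS$ is immersed with the fact that its slices are closed.

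\begin{lemma}\label{Lem:Level}
On each level curve of $\tau^+$, $\oint|\omega^+|+\oint|\mu^+|\le Cs^2$.
\end{lemma}

\begin{proof}
Orient the curve by $Z=\tau_v\partial_u-\tau_u\partial_v$, so that
\begin{equation}\label{eq:omegaZ}
\omega^+(Z)=\chi(\alpha)\,y_u\tau_v-\chi(\beta)\,y_v\tau_u .
\end{equation}
If $\chi(\alpha)=\chi(\beta)=1$, this equals $\tau_u\tau_v(P(\hat\alpha)-P(\hat\beta))$, which is positive. If $\chi(\beta)<1$, then $\chi(\beta)y_v\le0$ by (F3). In that case (b), \eqref{eq:quad} and the bound $\chi(\alpha)\le C\tau_u$ give $\omega^+(Z)\ge-Cs(y_v^2+s^2)\tau_u$. The case $\chi(\alpha)<1$ is symmetric. Thus, along the curve,
\[
\omega^+\ge-Cs\big[(|y_u|+s)\,|du|+(|y_v|+s)\,|dv|\big].
\]
By (b), $y_u\,du\ge-s|du|$ and $y_v\,dv\ge-s|dv|$. Since $\oint dy=0$, the bracket has integral $O(s)$. So the negative part of $\omega^+$ has integral $O(s^2)$. The same is true of $\mu^+$, because $dx^+=O(s^2)(|du|+|dv|)$ along the curve.

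Let $\Gamma^+$ be our curve and $\Gamma^-$ a level curve of $\tau^-$ in the same window, also oriented by increasing $u$. Since $\mu^++\mu^-$ is exact, Lemma \ref{Lem:Closed} gives
\[
\oint_{\Gamma^+}\mu^++\oint_{\Gamma^-}\mu^-=\oint_{\Gamma^+}\mu^+-\oint_{\Gamma^-}\mu^+=O(s^2).
\]
The negative parts of both integrands on the left have integral $O(s^2)$. Hence so do the positive parts.
\end{proof}

\begin{lemma}\label{Lem:Tilt}
In each window, $\iint(y_u^2+y_v^2)\,du\,dv\le Cs^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:Level} and the coarea formula, $\iint|\omega^+(Z)|\,du\,dv\le Cs^2$ in any window. Consider a point with $\chi(\alpha)\ge\frac12$, and let $b$ be the value of $\hat\alpha-\nu$ there. By \eqref{eq:P} and (b), $|y_u|\le C|b|$ and $b\ge-Cs$.

Suppose that $b\ge C_2s$, with $C_2$ large. Follow the $v$-line through the point until $\tau$ has increased by $b$. On this segment $\chi(\alpha)\ge\frac13$ by \eqref{eq:slow}, and $\hat\alpha-\nu\ge b-C\eps b-Cs\ge b/2$ by \eqref{eq:transport} and \eqref{eq:nu}. As $\chi(\beta)\le C\tau_v$, formula \eqref{eq:omegaZ} gives $\omega^+(Z)\ge(cb-Cs)\tau_v$. So $\int|\omega^+(Z)|\,dv\ge cb^2/2$.

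At every point with $\chi(\alpha)\ge\frac12$ we therefore have
\[
y_u^2\le Cs^2+C\int|\omega^+(Z)|\,dv ,
\]
where the integral is along the $v$-line through the point, in a larger window. The mirror estimate covers $\chi(\alpha)\le\frac12$. Integrating proves the bound for $y_u$. Exchanging $u$ and $v$ and reversing the sign of $y$ proves it for $y_v$.
\end{proof}

\subsection{Separation of variables}

We now show that all sheets of $\mcS$ lie within $O(s^2)$ of a single graph over $\Sigma$.

\begin{lemma}\label{Lem:Sep}
There are smooth functions $Y^\pm$ of one variable, with $(Y^\pm)'=O(s)$, such that
\begin{equation}\label{eq:sep}
y=W+Y^+(x^+)+Y^-(x^-)+O(s^2)\quad\text{on }\mcS .
\end{equation}
In each window, the function $G=(Y^+)'+\nu_0$ has oscillation $o(s)$ on intervals of length $\ell$, and
\begin{equation}\label{eq:gap}
\hat\alpha\ge G(x^+)-o(s),\qquad\hat\beta\le G(x^+)+o(s)\quad\text{on }\mcS .
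\end{equation}
\end{lemma}

\begin{proof}
Fix one $u$-line of $\mcS$. Define $Y_0^\pm$ by requiring $d(Y_0^\pm(\tau^\pm))=\mu^\pm$ along it, with constants chosen so that $y-W=Y_0^+(\tau^+)+Y_0^-(\tau^-)$ there. Any null segment in a window, from $p$ to $q$ say, can be joined to a segment of the fixed line by two level arcs of $\tau$. In the universal cover this encloses a bounded region with multiplicity at most one. Stokes' theorem and Lemmas \ref{Lem:Closed} and \ref{Lem:Level} give
\begin{equation}\label{eq:prim}
\int_p^q\mu^+=Y_0^+(\tau(q))-Y_0^+(\tau(p))+O(s^2).
\end{equation}
Every point is joined to the fixed line by a bounded segment of a $v$-line. Hence
\begin{equation}\label{eq:sep0}
y=W+Y_0^+(\tau^+)+Y_0^-(\tau^-)+O(s^2)\quad\text{on }\mcS .
\end{equation}

Next fix $p=(u_0,v_0)$ and put $\tau_0=\tau(p)$. Let $I\times\{v_0\}$ and $\{u_0\}\times J$ be the null segments through $p$ on which $|\tau-\tau_0|\le2\ell$. They have bounded length, but may be much longer than $\ell$. On $I\times J$ we have
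\[
\tau_v(u,v)\le C\tau_v(u_0,v)+C\big(y_v(u,v)^2+s^2\big).
\]
Indeed, if $\cos\beta(u,v)\le\frac12$ this follows from \eqref{eq:quad}, and otherwise $\tau_v(u_0,v)\ge c$ by \eqref{eq:slow}. With \eqref{eq:L1} we get $\int_J\tau_v(u,v)\,dv\le C\ell$ for all $u\in I$. The same holds with $u$ and $v$ exchanged. As $\eps^2\ell=\eps s$, \eqref{eq:transport} yields
\[
\min_I\hat\alpha(\cdot,v_0)\ge\max_J\hat\beta(u_0,\cdot)-C\eps s .
\]
By (b), \eqref{eq:nu} and \eqref{eq:P}, this minimum is at least $\nu_0(\tau_0)-Cs$, and this maximum is at most $\nu_0(\tau_0)+Cs$. Let $\theta$ be the median of the minimum, the maximum and $\nu_0(\tau_0)$. Then
\begin{equation}\label{eq:theta}
|\theta-\nu_0(\tau_0)|\le Cs,\qquad\hat\alpha(\cdot,v_0)\ge\theta-C\eps s\ \text{ on }I,\qquad\hat\beta(u_0,\cdot)\le\theta+C\eps s\ \text{ on }J .
\end{equation}

On the first segment,
\[
\chi(\alpha)y_u\ge(\theta-\nu-C\eps s)\tau_u-Cs(|y_u|+s).
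\]
Where $\chi(\alpha)=1$ this follows from \eqref{eq:P} and \eqref{eq:theta}. Elsewhere the left side is nonnegative, and the right side is nonpositive by \eqref{eq:quad}. Using \eqref{eq:W}, we obtain
\[
\mu^+(\partial_u)\ge(\theta-\nu_0(\tau)-C\eps s)\tau_u-Cs(|y_u|+s).
\]
In the same way, on the second segment,
\[
\mu^+(\partial_v)\le(\theta-\nu_0(\tau)+C\eps s)\tau_v+Cs(|y_v|+s).
\]
Integrate both inequalities, and use \eqref{eq:L1}, \eqref{eq:prim} and $\eps s\ell=s^2$. They bound the same increment of $Y_0^+$ from opposite sides, so
\begin{equation}\label{eq:Yloc}
Y_0^+(\sigma)=Y_0^+(\tau_0)+\int_{\tau_0}^\sigma(\theta-\nu_0)+O(s^2)\qquad\text{for }|\sigma-\tau_0|\le2\ell .
\end{equation}

Let $Y^+$ be the convolution of $Y_0^+$ with an even mollifier of width $\sqrt\eps\,\ell$. By \eqref{eq:Yloc} and $|\nu_0'|\le C\eps$, on $|\sigma-\tau_0|\le\ell$ we have
\[
Y^+=Y_0^++O(s^2),\qquad(Y^+)'=\theta-\nu_0+O(\sqrt\eps\,s).
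\]
Thus $G=\theta+o(s)$ on this interval. Since $p$ was arbitrary and $\tau=x^++O(s^2)$, the lemma follows from \eqref{eq:sep0} and \eqref{eq:theta}.
\end{proof}

\subsection{Improvement of flatness}

\begin{proof}[Proof of Proposition \ref{Prop:Imp}]
Put $\psi=W+Y^+(x^+)+Y^-(x^-)$. By \eqref{eq:W},
\[
\psi_+=G-\nu+O(\eps s)=O(s).
\]
Similarly $\psi_-=O(s)$, and then $|\psi|\le Cs$ by (a) and \eqref{eq:sep}. The surface $\tilde\Sigma=\{y=\psi\}$ is therefore the graph of a function $\tilde f$, over a strip narrower by $O(s)$, with $\|\tilde f-f\|_{C^1}\le Cs$. By \eqref{eq:sep}, $\mcS$ lies within $O(s^2)=o(\delta)$ of $\tilde\Sigma$.

In a window, define the ambient null field $n_+=e_0+\cos G(x^+)\,e_1+\sin G(x^+)\,e_2$, and let $n_-$ be its mirror counterpart. Along $\tilde\Sigma$, the tangent vector $\partial_++\psi_+\partial_y$ equals $\rho\,n_++O(\eps s)$. So the tangent plane of $\tilde\Sigma$ is within $O(\eps s)$ of the span of $n_+$ and $n_-$. By Lemma \ref{Lem:Sep} and \eqref{eq:frame}, the components of $n_\pm$ in the coordinates $(t,x,z)$ oscillate by $o(s)$ on balls of radius $\ell$. Hence so does $D\tilde f$.

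Let $f'$ be the convolution of $\tilde f$ with an even mollifier of width $\ell$. Then
\[
|f'-\tilde f|=o(\delta),\qquad|Df'-D\tilde f|=o(s),\qquad|D^2f'|=o(\eps).
\]
The function $f'$ is defined for $|x|\le3+2\ell$, and $Cs\le\eps(\sqrt\ell-\sqrt{\ell/2})$ because $\ell\le\eps^{1/4}$. So its graph $\Sigma'$ is a reference surface at scale $\ell/2$. Its null directions are within $o(s)$ of $n_\pm$. Let $y'$ be its signed distance. It suffices to verify (a)--(d) with $o(\delta)$ and $o(s)$ in place of $\delta$ and $s$.

Condition (a) has just been shown. By \eqref{eq:gap} and its mirror image, the direction of $X_u$ is within $o(s)$ of the arc of null directions from $n_+$ to $n_-$ through the angle $\pi/2$. The direction of $X_v$ is within $o(s)$ of the complementary arc. This gives (b). Since $dy'=dy+O(s)$ on $\mcS$, Lemma \ref{Lem:Tilt} gives (c).

For (d), take a null segment of $\Sigma'$ with direction close to $n_-$. Along it $|y|\le Cs$ and $\int|dx^+|\le Cs\le\ell$. By \eqref{eq:frame}, the $e$-angle of a parallel null vector changes by $O(\eps^2s)$. The other null direction of $\Sigma'$ has $e$-angle $G(x^+)+o(s)$, which changes by $o(s)$. This and its mirror image prove (d).
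\end{proof}

\subsection{A lower bound for the thickness}

\begin{proof}[Proof of Proposition \ref{Prop:NoFold}]
Take $f=0$. Then (a), (b) and (d) hold with $C\eps^2$ on the right, by (F1)--(F3). As in \eqref{eq:L1}, so does (c). Hence $\mcS$ is $\eps^{1/4}$-flat after $t=2$. By Proposition \ref{Prop:Imp}, for every $j\ge1$ there is a reference surface whose signed distance satisfies
\begin{equation}\label{eq:decay}
|y|\le4^{-j}\quad\text{on }\mcS\cap\{t\ge Cj\}.
\end{equation}

On the other hand, \eqref{eq:wave} gives $\nabla_v\nabla_uX_u=\Rm(X_v,X_u)X_u$. Both this vector and $\nabla_uX_u$ lie in the plane $X_u^\perp$, which is parallel along $v$-lines, and on which $g$ defines a seminorm. So $|\nabla_uX_u|_g$ changes by $O(\eps^2)$ along a $v$-line in a window. Also
\[
|\nabla_uX_u|_g=(1+O(\eps^2))\,|\alpha_u|+O(\eps^2).
\]
Thus $K(t)=1+\max_{\mcC_t}|\alpha_u|/t_u$, which does not depend on the choice of $u$, satisfies $K(t)\le(1+C\eps^2)K(n)$ for $n\le t\le n+1$. Therefore $K(t)\le2K(0)e^{C\eps^2t}$.

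Since $|x|\le2$ and $x_u=\cos\alpha+O(\eps^2)$, every $u$-segment of length $10$ contains a point with $|\cos\alpha|\le\frac12$. Choose such a point just after the time $Cj$ in \eqref{eq:decay}. Around it, $y_u\ge\frac12$ on a $u$-interval of length $c\,e^{-C\eps^2j}/K(0)$. Hence
\[
c\,e^{-C\eps^2j}\le K(0)\,4^{-j}\qquad\text{for all }j .
\]
This is impossible when $C\eps^2<\log4$. The proposition, and with it Theorem \ref{Main1}, is proved.
\end{proof}

\section{Maximal cylinders of arbitrary energy}

In this section we prove Corollary \ref{Cor}.

\subsection{Perturbations of $\RR^{1+2}$}

For small $a_0$ we have $r(t)\ge t/2$. The quantity $\tilde E(t)=\int_{\mcC_t}-\stg(\partial_t,V)\,dl$ is comparable to $E(t)$. By \eqref{eq:wave}, \eqref{eq:UV} and Stokes' theorem, its increment between two slices is, up to sign, $\iint(\partial_t\stg)(X_u,X_v)\,du\,dv$. Hence $|\tilde E'|\le Ca_0t^{-1}\tilde E$, and $E(t)=O(t^{Ca_0})$. If $Ca_0<1$ and $t_1=\infty$, then $E/r\to0$, contrary to Theorem \ref{Main1}.

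\subsection{Expanding universes}

Write $\stg=a(\sigma)^2(-d\sigma^2+|dx|^2)$, let a dot denote $\partial_\sigma$, and put $H=\dot a/a\ge0$. Parametrize the string by $\gamma(\sigma,\xi)$ with $\dot\gamma\perp\gamma_\xi$, and put $\varrho=|\gamma_\xi|/\sqrt{1-|\dot\gamma|^2}$. Then $E=a\int\varrho\,d\xi$, and the equations of motion take the standard form \cite{TB}
\[
\dot\varrho=-2H|\dot\gamma|^2\varrho,\qquad\partial_\sigma(\varrho\dot\gamma)+2H\varrho\dot\gamma=\partial_\xi(\gamma_\xi/\varrho).
\]
In particular $\int\varrho\,d\xi$ is nonincreasing.

If $p<1$, then $a=C\sigma^{p/(1-p)}$ with $\sigma\to\infty$, and $r\ge c(p)\,a\sigma$. So $E/r\to0$.

If $p=1$, then $a=e^\sigma$ with $\sigma\to\infty$, and $r\ge ca$. The equations give
\[
\frac d{d\sigma}\int\big(1+\gamma\cdot\dot\gamma+|\gamma|^2\big)\varrho\,d\xi=-\int\big(1+2|\gamma|^2|\dot\gamma|^2\big)\varrho\,d\xi .
\]
The integral on the left is positive, so $\int\varrho\,d\xi\to0$, and again $E/r\to0$. In both cases Theorem \ref{Main1} excludes $t_1=\infty$.

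If $p>1$, we may take $\sigma\in(-\infty,0)$. A circle of radius $R(\sigma)$ sweeps out a maximal cylinder if
\[
\dot R=\tanh\theta,\qquad\dot\theta=-R^{-1}-2H\tanh\theta .
\]
The solution with $R(-1)=2$ and $\theta(-1)=0$ has $R\ge1$ and $|\theta|\le1$ on $[-1,0)$. It is therefore smooth and timelike up to $t=\infty$.\qed

\appendix
\section{Symmetric maximal hypersurfaces in higher dimensions}

Here we prove Theorem \ref{Main2}. Suppose that $\gamma$ exists. Reparametrize so that $\gamma_t$ is normal to the slices, and put $w=1-|\gamma_t|^2$. Since $t$ satisfies the wave equation on the hypersurface, the area element of the slices divided by $\sqrt w$ is independent of time. Let $\mu$ be this measure, normalized to have mass one. Integrating the wave operator applied to $\phi\circ\gamma$, for a function $\phi$ on $\RR^{n+1}$, gives
\begin{equation}\label{eq:virial}
\frac{d^2}{dt^2}\int\phi\,d\mu=\int\big[D^2\phi(\gamma_t,\gamma_t)-w\,\mathrm{tr}_{TN}D^2\phi\big]\,d\mu .
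\end{equation}

For $(x',x'')\in\RR^{p+1}\times\RR^{q+1}$, put $r_2=|x''|$. Put $r_1=|x'|$ if $p\ge1$, and $r_1=x'$ if $p=0$. Let $Q=(r_1,r_2)$. At a point of $N$ with $r_2=0$, the normal line is invariant under $SO(q+1)$, so the tangent space contains $\RR^{q+1}$. These points thus form a submanifold of codimension $q+1\ge2$, which is the fixed set of $SO(q+1)$ and does not depend on $t$. The same applies to $r_1=0$ if $p\ge1$. Removing thin tubes around these sets shows that \eqref{eq:virial} holds for the Lipschitz functions of $Q$ used below.

Let a bar denote the $\mu$-mean. Since $\gamma_t$ is normal to the orbits, \eqref{eq:virial} gives
\[
\bar r_1''=-p\int\frac w{r_1}\,d\mu,\qquad\bar r_2''=-q\int\frac w{r_2}\,d\mu ,
\]
with $\bar r_1''=0$ if $p=0$. This concavity, and the consequence \eqref{eq:wint}, are due to Wong \cite{Wong} when the axes are avoided. A positive concave function on $[0,\infty)$ is nondecreasing. As $r_2\le C(1+t)$, we get
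\begin{equation}\label{eq:wint}
\int_0^\infty\frac{\bar w(t)}{1+t}\,dt<\infty .
\end{equation}
We also get $|\bar Q'(t)|\le|\bar Q'(0)|<1$ and $\bar Q\cdot\bar Q''\le0$.

Consider the variance $I=\int|Q-\bar Q|^2d\mu=\int|\gamma|^2d\mu-|\bar Q|^2$. By \eqref{eq:virial},
\[
\tfrac12I''=1-(n+1)\bar w-|\bar Q'|^2-\bar Q\cdot\bar Q''\ge1-|\bar Q'(0)|^2-(n+1)\bar w .
\]
By \eqref{eq:wint}, $\int_0^t\bar w=o(t)$. Therefore $I(t)\to\infty$.

We claim that, for some $c>0$, every profile curve $\Gamma_t=Q(\gamma(t,N))$ contains a point with $r_2\ge c$, and with $r_1\ge c$ as well if $p\ge1$. For $p=0$ this follows from $\bar r_2(t)\ge\bar r_2(0)$. For $p\ge1$ take $\phi=r_1r_2/(r_1+r_2)$. Its Hessian in the $Q$-plane has eigenvalues $0$ and $-2(r_1^2+r_2^2)/(r_1+r_2)^3$. The orbit directions contribute to $\mathrm{tr}_{TN}D^2\phi$ the amount
\[
\frac p{r_1}\,\partial_1\phi+\frac q{r_2}\,\partial_2\phi\ge\frac{r_1^3+r_2^3}{r_1r_2(r_1+r_2)^2}\ge\frac{2(r_1^2+r_2^2)}{(r_1+r_2)^3}.
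\]
By \eqref{eq:virial}, $\bar\phi$ is concave, hence nondecreasing. Since $\phi\le\min(r_1,r_2)$, the claim follows.

By \eqref{eq:wint} there are $t_j\to\infty$ with $\bar w(t_j)\to0$. The area of a slice is at most $C\bar w^{1/2}$, and at least a constant multiple of $\int_{\Gamma_t}r_1^pr_2^q\,dl$. As $\Gamma_t$ is connected, the claim shows that the diameter of $\Gamma_{t_j}$ tends to zero. So $I(t_j)\to0$, a contradiction.\qed

\end{document}
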